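\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\SOut}{SOut}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\title{Nielsen equivalence of generating pairs is undecidable in mapping class
groups and free-group automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

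\begin{abstract}
For all sufficiently large $g$ and $n$, we prove that no algorithm decides
whether two generating pairs are Nielsen equivalent in $\Mod(\Sigma_g)$,
$\Sp_{2g}(\Z)$, $\Aut(F_n)$, $\SAut(F_n)$, $\Out(F_n)$, $\SOut(F_n)$,
$\SL_n(\Z)$ or $\GL_n(\Z)$. The problem is already undecidable for pairs that
have the same commutator and are Nielsen equivalent in every finite quotient,
and infinitely many Nielsen classes share these invariants. One criterion covers
all eight families. It makes two Nielsen transformations act on a conjugating
parameter through a subgroup with unsolvable membership problem. We deduce that
the isomorphism problem is unsolvable for the groups $\Z^n\rtimes F_2$,
$F_n\rtimes F_2$ and $\pi_1(\Sigma_g)\rtimes F_2$.
\end{abstract}

\section{Introduction}
The \emph{generating pairs} of a group $\Gamma$ correspond to the epimorphisms
$F_2\to\Gamma$. Their orbits under $\Aut(F_2)$ are the \emph{Nielsen classes},
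and their orbits under $\Aut(F_2)\times\Aut(\Gamma)$ are the \emph{T-systems}.
The classical invariant of a Nielsen class is the commutator of the pair, up to
conjugation and inversion. We show that, in the groups below, no computable
invariant can complete it to a classification.

\begin{maintheorem}\label{thm:main}
There is an integer $n_0$ with the following property. Let $\Gamma$ be
$\Mod(\Sigma_g)$ or $\Sp_{2g}(\Z)$ with $g\ge n_0$, or one of $\Aut(F_n)$,
$\SAut(F_n)$, $\Out(F_n)$, $\SOut(F_n)$, $\SL_n(\Z)$, $\GL_n(\Z)$ with
$n\ge n_0$. Then $\Gamma$ has a computable sequence of generating pairs
$P_0,P_1,\ldots$ such that:
\begin{enumerate}
\item the set of $i$ for which $P_i$ is Nielsen equivalent to $P_0$ is
undecidable, and it equals the set of $i$ for which $P_i$ lies in the T-system
of $P_0$;
\item all the $P_i$ have the same commutator;
\item in each finite quotient of $\Gamma$, the images of all the $P_i$ are
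Nielsen equivalent;
\item the $P_i$ represent infinitely many T-systems.
\end{enumerate}
Here $\Mod(\Sigma_g)$ is the orientation-preserving mapping class group of the
closed surface of genus $g$, and $\SAut$ and $\SOut$ denote the subgroups acting
with determinant one on $H_1(F_n;\Z)$.
\end{maintheorem}

Infinitely many Nielsen classes of generating pairs were found by Hirose and
Monden \cite{HM} in the first two families for $g\ge8$, and by Kapovich
\cite{Kapovich} in the other six for $n\ge8$. Yang \cite{Yang} obtained the same
conclusion for all $g\ge2$ and $n\ge3$. All three papers tell the classes apart
by their commutators. By Theorem~\ref{thm:main}, a single commutator can belong
to infinitely many classes. This contrasts with $\SL_2(\mathbb F_q)$, where
McCullough and Wanderley conjectured that the commutator determines the class
\cite{MW}.

Kapovich and Weidmann \cite[Section~1]{KW} observed that Nielsen equivalence of
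\emph{arbitrary} tuples is undecidable whenever subgroup membership is. Indeed,
$(g_1,\ldots,g_k,h)$ is equivalent to $(g_1,\ldots,g_k,1)$ exactly when
$h\in\langle g_1,\ldots,g_k\rangle$. In that argument the inequivalent tuples
generate different subgroups, and for pairs it tests only membership in a cyclic
group. We know of no earlier undecidability result for Nielsen equivalence of
generating pairs in a finitely presented group with solvable word problem.

The isomorphism problem is unsolvable for free-by-free groups \cite{Miller71}
and for free-abelian-by-free groups (see \cite{Levitt}).
Corollary~\ref{cor:iso} shows that a free quotient of rank two suffices, even
with surjective monodromy. It also treats surface bundles over the one-holed
torus. Our $n_0$ is large and we do not optimize it. We make no claim about small
$g$ and $n$, or about tuples of length at least three.

As in \cite{Kapovich,Yang}, we vary a pair by conjugating one entry by an element
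that commutes with a power of that entry. The new feature is that two Nielsen
transformations preserve the resulting family and act on the conjugator in a
prescribed way. This requires the following structure.

Let $N\ge3$, let $L$ and $R$ be groups, and put $\Delta=(L\times R)^{(\Z/N)^2}$.
For $f\in L\times R$, write $f_{ij}$ for its copy in the \emph{cell} $(i,j)$.
A \emph{grid} in $\Gamma$ is a homomorphism $\Delta\to\Gamma$, injective on
$L_{00}$, together with $\alpha,\beta\in\Gamma$ such that
\[
\alpha^N=\beta^N=1,\qquad
\alpha f_{ij}\alpha^{-1}=f_{i+1,j},\qquad
\beta f_{ij}\beta^{-1}=f_{i,j+1}.
\]
We use the same names for elements of $\Delta$ and their images, and we identify
$L,R$ with $L_{00},R_{00}$. Given $x,y\in L$ and $x',y'\in R$, put
$H=\langle x,y\rangle$ and
\begin{equation}\label{eq:ab}
a=(x'_{11})^{-1}x'_{12}\;\alpha\;x_{11}^{-1}x_{12},\qquad
b=(y'_{11})^{-1}y'_{21}\;\beta\;y_{11}^{-1}y_{21},\qquad
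P(q)=(a,qbq^{-1}).
\end{equation}
Write $q^u=u^{-1}qu$. A word in $X,Y$ is \emph{alternating} if it has the form
$X^{i_1}Y^{j_1}\cdots X^{i_k}Y^{j_k}$, where $k\ge1$ and every exponent has
absolute value strictly between $0$ and $N$.

\begin{maintheorem}[Grid criterion]\label{thm:criterion}
Let $q\in\Gamma$ and $J=\langle R,qRq^{-1}\rangle$. Assume that:
\begin{enumerate}
\item[\rm(C1)] $R$ is perfect and lies in the subgroup $\langle xx',yy'\rangle$
of $L\times R$;
\item[\rm(C2)] if $v\in L$ and both $[v,x]$ and $[v,y]$ are central in $L$, then
$v\in H$;
\item[\rm(C3)] $J$ contains $L$ and $q$, centralizes every cell other than
$(0,0)$, and $\langle J,\alpha,\beta\rangle=\Gamma$;
\item[\rm(C4)] for $u\in L$, no alternating word evaluated at $P(q^u)$ is the
image of $a$ or $b$ under an automorphism of $\Gamma$.
\end{enumerate}
Then the pairs $P(q^u)$, $u\in L$, generate $\Gamma$ and have conjugate
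commutators. The Nielsen class of $P(q^u)$ depends only on the coset $uH$, and
each T-system arises from at most eight cosets.
\end{maintheorem}

In Section~\ref{sec:criterion} we prove the criterion, give a linear test for
(C4), and choose $H$. Section~\ref{sec:surface} constructs grids in the mapping
class and symplectic groups, and Section~\ref{sec:free} constructs them in the
remaining groups.

Several ingredients are borrowed. The subgroup $H$ combines Mihailova's fibre
product \cite{Mihailova} with the wreath-product embedding of B.~H. and
H.~Neumann \cite{NN}. The identities in Lemma~\ref{lem:transport} are an
algebraic version of point pushing on a cover of the punctured torus; compare
Asada \cite{Asada}. The test for (C4) is a ping-pong argument in the style of
Tits \cite{Tits}, with convex cones controlling the infinite group $L$, as in the
combination theorems of \cite{DGK}.

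\medskip\noindent\textbf{Conventions.}
Maps compose from right to left, and $[f,g]=fgf^{-1}g^{-1}$. For a vector $v$ and
a linear form $\xi$, we write $v\otimes\xi$ for the map $w\mapsto\xi(w)v$.
Conjugate generating pairs are Nielsen equivalent, since the conjugation lifts to
an inner automorphism of $F_2$. We use the fact that each group in
Theorem~\ref{thm:main} has a finite outer automorphism group
\cite{McCarthy,Reiner,BW,FH,HR}. This fact is needed only to pass from Nielsen
classes to T-systems.

\section{The grid mechanism}\label{sec:criterion}

\subsection{Proof of the criterion}
Assume (C1)--(C3). Row $j$ consists of the cells $(\ast,j)$, and column $i$ of
the cells $(i,\ast)$. Entries and supports refer to $\Delta$, on which $a$ and
$b$ act by automorphisms permuting the cells. Expanding \eqref{eq:ab} gives
\begin{equation}\label{eq:powers}
a^N=\prod_i(xx')_{i1}^{-1}(xx')_{i2},\qquad
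b^N=\prod_j(yy')_{1j}^{-1}(yy')_{2j}.
\end{equation}
In particular, $J$ centralizes $a^N$ and $b^N$. Since $L\le J$ commutes with $R$,
replacing $q$ by $q^u$ with $u\in L$ changes neither $J$ nor the hypotheses. The
next three lemmas therefore apply to every $q^u$.

Let $\Lambda\le\Aut(F(X,Y))$ be generated by
\[
\tau:(X,Y)\mapsto(X,YX^N),\qquad \tau':(X,Y)\mapsto(XY^N,Y).
\]

\begin{lemma}[Transport]\label{lem:transport}
\leavevmode
\begin{enumerate}
\item The pairs $P(q)\circ\tau$ and $P(q)\circ\tau'$ are conjugate to $P(q^x)$
and $P(q^y)$, respectively.
\item For $u\in L$ and $\zeta_u=u_{00}u_{10}u_{11}u_{01}$, the pairs
$\zeta_uP(q^u)\zeta_u^{-1}$ and $P(q)$ have the same commutator.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $z\in\Delta$ have entry $(x')^{-1}$ throughout row $2$ and entry $x$
elsewhere. It commutes with each factor of $a$ in \eqref{eq:ab}.

We compute $b^{-1}zb$. The factors of $b$ to the left of $\beta$ lie in copies of
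$R$ in row $1$, so they commute with $z$. The element $\beta^{-1}z\beta$ has
entry $(x')^{-1}$ in row $1$ and entry $x$ elsewhere. The factors to the right of
$\beta$ lie in copies of $L$ in row $1$, so they commute with $\beta^{-1}z\beta$.
Comparison with \eqref{eq:powers} gives $b^{-1}zb=\beta^{-1}z\beta=a^Nz$, that
is, $ba^N=zbz^{-1}$.

By (C3), $z^{-1}qz=q^x$. Hence
\[
P(q)\circ\tau=(a,\,qba^Nq^{-1})=(a,\,qzbz^{-1}q^{-1})=zP(q^x)z^{-1}.
\]
Exchanging rows and columns gives $z'\in\Delta$, with entry $y$ at $(0,0)$, such
that $[z',b]=1$ and $ab^N=z'az'^{-1}$. Then
$P(q)\circ\tau'=(z'az'^{-1},\,qbq^{-1})=z'P(q^y)z'^{-1}$.

(2) With the notation ${}^gq=gqg^{-1}$, we have
\begin{equation}\label{eq:commutator}
[a,qbq^{-1}]={}^{a}q\cdot{}^{ab}q^{-1}\cdot{}^{aba^{-1}}q\cdot[a,b]\cdot q^{-1}.
\end{equation}
Conjugation by $a$ takes $u_{ij}$ to $u_{i+1,j}$ when $i\ne1$, and conjugation by
$b$ takes it to $u_{i,j+1}$ when $j\ne1$. Since $-1\ne1$ in $\Z/N$, it follows
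that $[a,b]$ commutes with all four factors of $\zeta_u$. It also follows that
these factors are ${}^gu$ for $g=1,a,ab,aba^{-1}$. For each such $g$, the element
${}^gq$ commutes with the other three factors, so
$\zeta_u^{-1}\,{}^gq\,\zeta_u={}^g(q^u)$. Thus conjugating \eqref{eq:commutator}
by $\zeta_u^{-1}$ replaces $q$ by $q^u$.
\end{proof}

\begin{lemma}[Generation]\label{lem:generation}
The pair $P(q)$ generates $\Gamma$. Moreover, each element of each $R_{ij}$ is
the value of a word that takes this same value at every $P(q')$, $q'\in J$.
\end{lemma}
\begin{proof}
Put $b_q=qbq^{-1}$ and $G=\langle a,b_q\rangle$. Then $b_q^N=b^N$. Also
$b_qfb_q^{-1}=bfb^{-1}$ whenever $f\in\Delta$ and $bfb^{-1}$ both have trivial
entry at $(0,0)$.

Let $G_1$ be the commutator subgroup of $\langle a^N,b^N\rangle\le\Delta$. By
\eqref{eq:powers} it is supported on $\{1,2\}\times\{1,2\}$. By (C1), its
projection to each of these four cells contains $R$. The subgroups $aG_1a^{-1}$
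and $bG_1b^{-1}$ are supported on $\{2,3\}\times\{1,2\}$ and
$\{1,2\}\times\{2,3\}$. As $R$ is normal in $L\times R$, their projections to the
cell $(2,2)$ contain $R$. All three subgroups map into $G$, and $(2,2)$ is the
only cell common to the three sets. Since $R$ is perfect,
\[
R_{22}\le\bigl[[G_1,aG_1a^{-1}],\,bG_1b^{-1}\bigr].
\]
Conjugating by powers of $b_q$, and then by powers of $a$, puts every $R_{ij}$ in
$G$. So far we have used only that $q\in J$, and no word or value depended on
$q$. This proves the second assertion.

For $f\in R$ we have
\begin{equation}\label{eq:recover}
b_q^{-1}f_{01}b_q=qfq^{-1}.
\end{equation}
Thus $J\le G$, so $G$ contains $q$, $b$ and $L$. It then contains every cell, and
hence $\alpha$ and $\beta$. By (C3), $G=\Gamma$.
\end{proof}

\begin{lemma}[Rigidity]\label{lem:rigidity}
If $v\in L$ and some $\theta\in\Aut(\Gamma)$ takes $P(q)$ to $P(q^v)$, then
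$v\in H$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:generation}, $\theta$ fixes each $R_{ij}$ pointwise. By
\eqref{eq:recover}, and because $v$ commutes with $R$, it sends $qfq^{-1}$ to
$(qfq^{-1})^v$ for $f\in R$. So $\theta$ agrees with $f\mapsto f^v$ on $R$ and on
$qRq^{-1}$, hence on $J$. In particular $\theta(q)=q^v$, and therefore $\theta$
fixes $b$ as well as $a$.

The elements $b^{-2}a^Nb^2$ and $a^{-2}b^Na^2$ of $\Delta$ have entries $xx'$ and
$yy'$ at $(0,0)$. They act on $L$ as conjugation by $x$ and by $y$, and $\theta$
fixes them. Hence the inner automorphism of $L$ defined by $v$ commutes with
those defined by $x$ and $y$. Now (C2) applies.
\end{proof}

\begin{lemma}[Reduction]\label{lem:reduction}
Every basis of $F(X,Y)$ is taken by some element of $\Lambda$ to a basis $(U,V)$
of one of two kinds:
\begin{enumerate}
\item $U$ or $V$ is conjugate to an alternating word;
\item $(U,V)$ is conjugate to one of the eight bases $(X^{\pm1},Y^{\pm1})$,
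$(Y^{\pm1},X^{\pm1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $(U,V)$ in the orbit so that the exponent sums $(m,n)$ of $U$ minimize
$|m|+|n|$.

If $mn\ne0$, minimality gives $|m|\le N|n|/2$ and $|n|\le N|m|/2$. Suppose, by
symmetry, that $|m|\le|n|$. A primitive element with these exponent sums is
conjugate to $X^\varepsilon Y^{j_1}\cdots X^\varepsilon Y^{j_{|m|}}$, where
$\varepsilon=\pm1$ and each $|j_l|$ is the floor or the ceiling of $|n/m|$
\cite{CMZ}. This word is alternating, since $\lceil N/2\rceil<N$.

If $mn=0$, suppose by symmetry that $(m,n)=(\pm1,0)$. After applying a power of
$\tau$, the exponent sums of $V$ are $(m',\pm1)$ with $0\le m'<N$. If $m'\ne0$,
then $V$ is conjugate to the alternating word $X^{m'}Y^{\pm1}$. If $m'=0$,
Nielsen's isomorphism $\Out(F_2)\cong\GL_2(\Z)$ shows that the basis is of the
second kind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
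Lemmas~\ref{lem:generation} and~\ref{lem:transport}(2) give the first assertion.
By Lemma~\ref{lem:transport}(1), the $\Lambda$-orbit of $P(q^u)$ consists, up to
conjugation, of the pairs $P(q^{uh})$ with $h\in H$. These pairs are therefore
Nielsen equivalent.

Fix $u_0\in L$, and let $P(q^u)$ lie in the T-system of $P(q^{u_0})$. Then some
basis, evaluated at $P(q^u)$, gives an automorphic image of $P(q^{u_0})$. Let
$\varphi\in\Lambda$ take this basis to $(U,V)$ as in Lemma~\ref{lem:reduction}.
The pair $P(q^u)\circ\varphi^{-1}$ is conjugate to some $P(q^{uh})$. So $(U,V)$,
evaluated at $P(q^{uh})$, is also an automorphic image of $P(q^{u_0})$. Condition
(C4) excludes a basis of the first kind. Thus $P(q^{uh})$ is an automorphic image
of one of the eight pairs obtained from $P(q^{u_0})$ by inverting and
interchanging entries. By Lemma~\ref{lem:rigidity}, each of these eight pairs
accounts for at most one coset $uH$.
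\end{proof}

\subsection{A test for separation}
Condition (C4) concerns infinitely many $u$ at once. The cones in the next lemma
make the necessary estimate uniform in $u$.

\begin{lemma}[Separation]\label{lem:separation}
Suppose that $\Out(\Gamma)$ is finite and that $\Gamma$ acts linearly on a
finite-dimensional real space $U_0\oplus U_1\oplus E$. Suppose that $a$, $b$ and
$L$ preserve $U_0\oplus U_1$ and $E$, and that $L$ acts on $E$ through a finite
group. Let $q_t\in\Gamma$, $t\ge1$, fix $U_1$ pointwise and preserve
$U_0\oplus E$. Let $K_\pm=K^0_\pm\times K^1_\pm$, where $K^i_\pm\subseteq U_i$
are closed convex cones. Assume that there are vectors
$v_\pm=v_\pm^0+v_\pm^E\in U_0\oplus E$ and linear forms $\xi_\pm$ on
$U_0\oplus E$ such that:
\begin{enumerate}
\item[\rm(i)] for some $m>0$, the maps $t^{-m}q_t^{\pm1}$ converge on
$U_0\oplus E$ to positive multiples of $v_\pm\otimes\xi_\pm$;
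\item[\rm(ii)] $v_\pm^0$ is interior to $K^0_\pm$, and $\xi_\pm>0$ on
$K^0_\pm\setminus\{0\}$;
\item[\rm(iii)] for each $f=ua^iu^{-1}$ with $u\in L$ and $0<|i|<N$, there is a
sign $\varepsilon$ with $\varepsilon f(K_+)\subseteq K_-$ and
$\xi_-(\varepsilon fv_+^E)>0$; the same holds for each $f=ub^iu^{-1}$ with the
subscripts $+$ and $-$ exchanged.
\end{enumerate}
Then $q=q_t$ satisfies {\rm(C4)} for all large $t$.
\end{lemma}
\begin{proof}
Fix a norm. Only finitely many restrictions $\varepsilon f|_E$ occur in (iii).
So there are $\delta>0$ and closed cones $O_\pm\subseteq E$, containing
$v_\pm^E\ne0$ in their interiors, such that
\[
\xi_\mp(\varepsilon fe)\ge\delta\|fe\|,\qquad \|fe\|\ge\delta\|e\|
\qquad(e\in O_\pm).
\]
The upper signs refer to $f=ua^iu^{-1}$, and the lower signs to $f=ub^iu^{-1}$.

The form $\xi_\pm$ is positive on the unit sphere of the closed cone
\[
Z_\pm=K^0_\pm\times\{e\in E:\xi_\pm(e)\ge\delta\|e\|\},
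\]
and $v_\pm$ is interior to $K^0_\pm\times O_\pm$. By (i) and compactness, there
is $\delta'>0$ with the following property for large $t$. The map $q_t^{\pm1}$
sends each $z\in Z_\pm$ into $K^0_\pm\times O_\pm$, and the $E$-component of the
image has norm at least $\delta't^m\|z\|$. Consequently $q_t^{\mp1}\varepsilon f$
sends $K_\pm\times O_\pm$ into $K_\mp\times O_\mp$, and there it multiplies the
norm of the $E$-component by at least $\delta\delta't^m$. Neither the constants
nor the threshold for $t$ depend on $u$.

An alternating word evaluated at $P(q_t^u)$ is conjugate to
\[
\prod_{l=1}^k\bigl(q_t^{-1}\,ua^{i_l}u^{-1}\bigr)\bigl(q_t\,ub^{j_l}u^{-1}\bigr).
\]
Up to sign, this product preserves $K_-\times O_-$. Applying its powers to
$v_-^E$ shows that its spectral radius is at least $(\delta\delta't^m)^{2k}$.
The automorphic images of $a$ and $b$ lie in finitely many conjugacy classes,
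which do not depend on $t$. For large $t$ their spectral radii are smaller than
this bound for every $k\ge1$.
\end{proof}

\subsection{Encoding a word problem}\label{subsec:encoding}
Miller \cite{Miller81} constructed a nontrivial finitely presented group $Q$ all
of whose nontrivial quotients have unsolvable word problem. In particular, $Q$ is
infinite and has no nontrivial finite quotient. Fix a finite presentation of $Q$
with generators $s_i$ and nontrivial relators $r_j$. Let $F$ be free on the $s_i$
and one further letter $s$. Let $M\le F\times F$ be generated by the elements
$(s,s)$, $(s_i,s_i)$ and $(r_j,1)$, which we list as $\mu_1,\ldots,\mu_k$. Then
$M$ consists of the pairs whose entries are equal in $Q*\langle s\rangle$
\cite{Mihailova}. Fix a prime $p>2^{k+1}$ for the rest of the paper.

Call $L$ \emph{admissible} if it is generated by a subgroup $(F\times F)^{\Z/p}$
and an element $x$ that acts on this subgroup by the cyclic shift. Then $x^p$ is
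central, and $L/\langle x^p\rangle$ is the centreless group
$(F\times F)\wr\Z/p$. We identify $F\times F$ with the factor in position $0$.
Let $y$ have entry $\mu_l$ in position $2^l$ for $1\le l\le k$, and trivial
entries elsewhere.

One admissible group will be used twice. A copy of $F$ in $\SL_2(\Z)$ acts
faithfully on the lattice $\Z^3$ of symmetric $2\times2$ matrices, and preserves
the positive semidefinite cone. Taking $2p$ copies gives
\begin{equation}\label{eq:linearL}
L_{\rm lin}=(F\times F)\wr\Z/p\le\SL_{6p}(\Z).
\end{equation}
This group preserves a closed convex cone $K\subset\R^{6p}$ that has nonempty
interior and contains no line. The dual cone $K^*$ has the same two properties.

\begin{proposition}\label{prop:encoding}
Let a finitely generated group $\Gamma$ have a grid in which $L$ is admissible,
with $x,y$ as above. Suppose that $R=\langle x',y'\rangle$ is perfect, and that
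$(x')^m$ is central in $R$ for some $m$ prime to $p$. If some $q$ satisfies
{\rm(C3)} and {\rm(C4)}, then $\Gamma$ has a sequence of pairs as in
Theorem~\ref{thm:main}.
\end{proposition}
\begin{proof}
We first check (C1). The group $\langle xx',yy'\rangle$ projects onto $R$, so its
intersection with $R$ is normal in $R$. This intersection contains
$[(xx')^p,yy']=[(x')^p,y']$. In the corresponding quotient of $R$, both $(x')^p$
and $(x')^m$ are central, so $x'$ is central. The quotient is then abelian and
perfect, hence trivial.

For (C2), the image of $v$ in $L/\langle x^p\rangle$ commutes with $x$ and $y$.
Commuting with $x$, it has the form $(f,\ldots,f)x^j$. Since it commutes with
$y$, translation by $j$ preserves the support of $y$, so $j=0$ in $\Z/p$. Then
$f$ centralizes $M$, which contains the diagonal, so $f=1$. Thus
$v\in\langle x^p\rangle\le H$, and Theorem~\ref{thm:criterion} applies.

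Next we show that
\begin{equation}\label{eq:sandwich}
[M,M]\le H\cap(F\times F)\le M.
\end{equation}
The element $y_l=x^{-2^l}yx^{2^l}$ has entry $\mu_l$ in position $0$. The
differences $2^i-2^l$ with $i\ne l$ are distinct modulo $p$. So for $l\ne l'$ the
supports of $y_l$ and $y_{l'}$ meet only in $0$, and
$[y_l,y_{l'}]=[\mu_l,\mu_{l'}]$. Conjugating by the $y_l$ gives the first
inclusion. The second holds because $H\le M^{\Z/p}\langle x\rangle$ and
$\langle x\rangle$ meets the centreless group $(F\times F)^{\Z/p}$ trivially.

For a word $w$ in the $s_i$ and an integer $\nu\ge1$, put
$u_{w,\nu}=([w,s^\nu],1)\in L$. If $w=1$ in $Q$, then
\[
u_{w,\nu}=[(w,1),(s,s)^\nu]\in[M,M]\le H.
\]
As $w$ ranges over $Q\setminus\{1\}$ and $\nu$ over the positive integers, the
elements $[w,s^\nu]$ of $Q*\langle s\rangle$ are nontrivial and distinct. By
\eqref{eq:sandwich}, distinct elements give distinct cosets $u_{w,\nu}H$. At most
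eight cosets give the T-system of $P(q)$. We can therefore fix $\nu$ so that no
$u_{w,\nu}H$ with $w\ne1$ in $Q$ is among them. With $u=u_{w,\nu}$, define
\[
P_w=\zeta_uP(q^u)\zeta_u^{-1}.
\]
Its entries are computable from $w$ as words in finitely many fixed elements of
$\Gamma$. Enumerate the words $w$, starting with the empty word, so that
$P_0=P(q)$.

If $w=1$ in $Q$, then $P_w$ is Nielsen equivalent to $P_0$. Otherwise it lies in
a different T-system. This proves assertion (1) of Theorem~\ref{thm:main}.
Assertion (2) is Lemma~\ref{lem:transport}(2). Assertion (4) holds because $Q$ is
infinite, so infinitely many cosets occur.

For (3), let $\pi$ map $\Gamma$ onto a finite group. Consider the group of all
elements $\pi((w,1))$, modulo those with $w=1$ in $Q$. It is a finite quotient of
$Q$, hence trivial. So for each $w$ there is a word $w'$, trivial in $Q$, with
$\pi(u_{w,\nu})=\pi(u_{w',\nu})$. Then $\pi(P_w)$ is conjugate to $\pi(P_{w'})$,
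which is Nielsen equivalent to $\pi(P_0)$.
\end{proof}

\section{Mapping class groups and symplectic groups}\label{sec:surface}
In this section $N=3$. Mapping classes fix the boundary pointwise. The twist $T_c$
acts on homology by $w\mapsto w+\omega(c,w)c$, where $\omega$ is the intersection
form.

\begin{lemma}\label{lem:band}
Let $S$ be a compact connected oriented surface of genus at least two. Let the
oriented surface $S'$ be obtained by attaching a band to $\partial S$, and assume
that $S'$ has either connected boundary or more boundary components than $S$.
Let $c$ be a simple closed curve that runs once over the band, with
$S\setminus c$ connected. Then $\Mod(S')$ is generated by $T_c$ and the image of
$\Mod(S)$.
\end{lemma}
\begin{proof}
By the classification of surfaces, applied to $S$ cut along $c$, the triple
$(S',S,c)$ is determined up to homeomorphism by $S'$. So one example for each
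$S'$ suffices.

If $S'$ has $r$ boundary components, then $\Mod(S')$ is generated by the twists
about the Humphries curves and $r-1$ further curves. The further curves are
parallel copies of an end curve of the Humphries chain, with a boundary component
between consecutive copies; see \cite[Section~4.4]{FM} and \cite[Section~2]{LP}.
For $r=1$, let $c$ be the end curve of the chain farthest from the branch of the
Humphries configuration. For $r\ge2$, let $c$ be one of the parallel curves with
a boundary component on each side. In both cases a proper arc crosses $c$ once
and misses all the other curves. Cutting along this arc gives the required
surface $S$, and $S$ contains all the other curves.
\end{proof}

\subsection{The surface grid}
For large $g$ we can write
\[
g=9(12p+d)+\gamma,\qquad 9\le\gamma\le26,\qquad p\nmid4d+2,\qquad
d\ge2\ell,\quad\text{where }\ell=2(12p+\gamma)+15.
\]
Let $C$ and $D$ be surfaces with one boundary component, of genera $12p$ and $d$.

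Put $R=\Mod(D)$. This group is perfect \cite[Section~5.1]{FM}. By
\cite[Theorem~5]{Korkmaz}, it is generated by a Dehn twist $y'$ and the ordered
product $x'$ of the twists about a chain of $2d$ curves. By the chain relation,
$(x')^{4d+2}$ is the boundary twist, which is central.

View $C$ as a disk carrying $2p$ subsurfaces of genus six, arranged in two free
orbits of a rotation of order $p$. Let $x$ be this rotation, modified near
$\partial C$ so as to fix the boundary. In one subsurface from each orbit, embed
$F$ in the free group generated by two intersecting separating twists. These two
copies of $F$, together with $x$, generate an admissible group $L\le\Mod(C)$.
Its action on homology has finite image.

Take a closed surface of genus $\gamma$ with a homeomorphism $\alpha$ of order
three that permutes three handles cyclically. Such a surface is obtained from a
rotating sphere by adding free orbits of handles and up to two tori at the poles.
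Let $(e_i,f_i)$, $i\in\Z/3$, be symplectic bases of the three handles, with
$\alpha$ increasing the index. The primitive class $v=e_0+f_1$ satisfies
\begin{equation}\label{eq:pairing}
\omega(v,\alpha^{\pm1}v)=\mp1.
\end{equation}
Remove six free orbits of disks, and call the remaining surface $B$. Glue in
copies $C_{ij}$ and $D_{ij}$ of $C$ and $D$, for $i,j\in\Z/3$, so that $\alpha$
extends and increases $i$. The result is $\Sigma_g$.

An isotopy of the original closed surface carries the parametrized disks with
index $(i,j)$ to those with index $(j,i)$. Extend its final map over $\Sigma_g$,
and let $\beta$ be the conjugate of $\alpha$ by this extension. Then $\beta$
preserves $B$, increases $j$, and satisfies \eqref{eq:pairing}. Since $\Mod(C)$
embeds in $\Mod(\Sigma_g)$ \cite[Theorem~3.18]{FM}, we have a grid.

Write $C=C_{00}$, $D=D_{00}$ and $W=B\cup C\cup D$. Let $J_W$ be the image of
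$\Mod(W)$ in $\Mod(\Sigma_g)$. Let $V_B,V_C,V_D$ be the symplectic summands of
$H_1(\Sigma_g;\Z)$ carried by $B,C,D$.

\begin{lemma}[Generation]\label{lem:surface-generation}
The conjugates of $J_W$ by the elements $\alpha^i\beta^j$ generate
$\Mod(\Sigma_g)$. There is $q_0\in J_W$ such that
$\langle R,q_0Rq_0^{-1}\rangle=J_W$ and $\omega(w,q_0w)<0$ for every nonzero
$w\in V_B\oplus V_C$.
\end{lemma}
\begin{proof}
By change of coordinates, arrange the handles of $\Sigma_g$ in a row so that each
$C_{ij}\cup D_{ij}$ occupies consecutive handles, with a handle of $B$ between
different cells. Each Lickorish curve then lies in some
$B\cup C_{ij}\cup D_{ij}=\alpha^i\beta^jW$. This proves the first assertion.

The surface $W$ has genus $d+12p+\gamma$ and $16$ boundary components. Up to a
collar, it is obtained from $D$ by attaching $\ell$ disjoint bands. First come
$12p+\gamma$ interlaced pairs, and then $15$ bands that each create a boundary
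component.

We complete the cores of the bands to disjoint simple closed curves
$c_1,\ldots,c_\ell$, in such a way that $D$ contains curves $c_k'$ meeting $c_k$
once and missing the other $c_l$. To do so, draw the required chords in a disk
and remove each of the $12p+\gamma$ crossings with a handle. Then run each chord
over a further handle of its own, whose meridian is $c_k'$. As $d\ge2\ell$, more
handles can be added to reach genus $d$.

Applying Lemma~\ref{lem:band} to the bands in order gives
$J_W=\langle R,T_{c_1},\ldots,T_{c_\ell}\rangle$. Put
$q_0=T_{c_1}\cdots T_{c_\ell}$. The braid relation gives
\[
q_0T_{c_k'}q_0^{-1}=T_{c_k'}^{-1}T_{c_k}T_{c_k'},
\]
so $\langle R,q_0Rq_0^{-1}\rangle=J_W$.

Finally, $\omega(w,q_0w)=-\sum_k\omega(c_k,w)^2$. The classes $c_k$ and $V_D$
span the nondegenerate lattice $V_B\oplus V_C\oplus V_D$, and $w$ is orthogonal
to $V_D$. So some term of the sum is nonzero.
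\end{proof}

For a nonzero $w\in V_B\oplus V_C$, let $T_w$ be the associated transvection and
put $\kappa=-\omega(w,q_0w)>0$. Since $T_w^t=I+t\,w\otimes\omega(w,\cdot)$ and
$\omega(w,q_0^{-1}w)=\kappa$, on homology we have
\begin{equation}\label{eq:limit}
t^{-2}\,T_w^tq_0^{\pm1}T_w^{-t}\longrightarrow
\pm\kappa\;w\otimes\omega(w,\cdot)\qquad(t\to\infty).
\end{equation}

\begin{proposition}\label{prop:surface}
The conclusions of Theorem~\ref{thm:main} hold for $\Mod(\Sigma_g)$ when $g$ is
large.
\end{proposition}
\begin{proof}
Let $T$ be the twist about a simple closed curve in $B$ representing $v$, and put
$q_t=T^tq_0T^{-t}$. Since $T\in J_W$ centralizes $R$, we have
$\langle R,q_tRq_t^{-1}\rangle=J_W$. So every $q_t$ satisfies (C3).

Apply Lemma~\ref{lem:separation} with $U_0=U_1=0$, $E=H_1(\Sigma_g;\R)$,
$v_\pm=v$ and $\xi_\pm=\pm\omega(v,\cdot)$. Condition (i) is \eqref{eq:limit},
and (ii) is vacuous. The group $L$ fixes $V_B$, and $a,b$ act on $V_B$ as
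$\alpha,\beta$. Hence (iii) follows from \eqref{eq:pairing}. Thus (C4) holds for
large $t$, and Proposition~\ref{prop:encoding} applies.
\end{proof}

\subsection{The symplectic grid}
The preceding group $L$ has finite image in $\Sp_{2g}(\Z)$, so the symplectic
case needs a different grid. We keep the decomposition of $H_1(\Sigma_g;\Z)$, the
copies of $R$, and the image of $q_0$. We replace $L$, $\alpha$ and $\beta$.

\begin{proposition}\label{prop:symplectic}
The conclusions of Theorem~\ref{thm:main} hold for $\Sp_{2g}(\Z)$ when $g$ is
large.
\end{proposition}
\begin{proof}
Give $\Omega=\Z^{6p}\oplus(\Z^{6p})^*$ the unimodular symmetric form
$\langle(w,\xi),(w',\xi')\rangle=\xi(w')+\xi'(w)$, and give $\Z^2$ the form
$\det$. Identify the summand of each $C_{ij}$ with the unimodular symplectic
lattice $\Omega\otimes\Z^2$, which has rank $24p$. Let $L=L_{\rm lin}$ act on the
first tensor factor. It preserves the cone $\widehat K=K\times K^*$. Choose a
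lattice point $k$ in the interior of $\widehat K$. Then
$\langle k,\cdot\rangle>0$ on $\widehat K\setminus\{0\}$.

Let $I_\pm\subset\R^2$ be the quadrant spanned by $(1,0)$ and $(0,\pm1)$. The
matrices
\[
A=\begin{pmatrix}0&1\\-1&-1\end{pmatrix},\qquad
A'=\begin{pmatrix}0&-1\\1&-1\end{pmatrix}
\]
lie in $\SL_2(\Z)$, have order three, and satisfy
\begin{equation}\label{eq:quadrants}
\varepsilon A^{\varepsilon}I_+\subseteq I_-,\qquad
\varepsilon(A')^{\varepsilon}I_-\subseteq I_+\qquad(\varepsilon=\pm1).
\end{equation}
Let $\alpha$ map the summand of $C_{ij}$ to that of $C_{i+1,j}$ by $1\otimes A$,
and shift the summands of the $D_{ij}$ as before. On $V_B$, let it act by $A$ on
one chosen handle $\Z^2$ and trivially on the orthogonal complement. Define
$\beta$ in the same way, using $A'$, the index $j$ and the same handle. Since
$1\otimes A$ and $1\otimes A'$ commute with $L$, this is a grid.

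The image of $J_W$ is $J=\Sp(V_B\oplus V_C\oplus V_D)$. Its conjugates by the
elements $\alpha^i\beta^j$ are the same subgroups as before. Hence
$\langle J,\alpha,\beta\rangle=\Sp_{2g}(\Z)$.

Put $s_\pm=(1,\pm1)$ and $v_\pm=k\otimes s_\pm+s_\pm$, where the first term lies
in $V_C$ and the second in the chosen handle. Both vectors are primitive, so some
$\sigma\in\Sp(V_B\oplus V_C)$ takes $v_-$ to $v_+$. Define
\[
q_t=T_{v_+}^tq_0T_{v_+}^{-t}\sigma,\qquad
\xi_+=\omega(v_-,\cdot),\qquad \xi_-=-\omega(v_+,\cdot).
\]
The elements $T_{v_+}$ and $\sigma$ lie in $J$ and centralize $R$. So
$\langle R,q_tRq_t^{-1}\rangle=J$, and (C3) holds.

We apply Lemma~\ref{lem:separation}. Let $U_0$ be the real summand of $C_{00}$,
let $U_1$ be the sum of those of the other $C_{ij}$, and let $E$ be the
orthogonal complement of $U_0\oplus U_1$. Put
\[
K_\pm^0=\{k_1\otimes(1,0)+k_2\otimes(0,\pm1):k_1,k_2\in\widehat K\},
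\]
and let $K^1_\pm$ be the product of eight copies of this cone. By
\eqref{eq:limit}, $t^{-2}q_t^{\pm1}\to\kappa\,v_\pm\otimes\xi_\pm$, which is (i).
On the displayed element of $K^0_\pm$, the form $\xi_\pm$ takes the value
$\langle k,k_1\rangle+\langle k,k_2\rangle$. This gives (ii). In the chosen
handle, $\xi_\pm$ is positive on $I_\pm\setminus\{0\}$. As $L$ preserves
$\widehat K$, condition (iii) follows from \eqref{eq:quadrants}, with
$\varepsilon\equiv i\pmod3$. So (C4) holds for large $t$, and
Proposition~\ref{prop:encoding} applies.
\end{proof}

\section{Free-group automorphisms and linear groups}\label{sec:free}
For distinct basis elements $i,j$ of a free group, let $\rho_{ij}:i\mapsto ij$
and $\lambda_{ij}:i\mapsto ji$ be the Nielsen maps, which fix the other basis
elements. In rank at least three they generate $\SAut$ \cite{Gersten}. For
distinct $i,j,k$,
\begin{equation}\label{eq:steinberg}
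[\rho_{jk}^{-1},\rho_{ij}^{-1}]=\rho_{ik},\qquad
[\lambda_{jk}^{-1},\lambda_{ij}^{-1}]=\lambda_{ik}.
\end{equation}
Hence $\SAut$ is perfect, and it is generated by the Nielsen maps that involve
any one fixed letter.

We take $N=4$, which allows $\alpha$ to have determinant $-1$. For large $n$,
partition a basis of $F_n$ into sets $C_{ij}$ of size $6p$ and $D_{ij}$ of size
$d$, for $i,j\in\Z/4$, and a set $B=\{e_0,e_1,\ldots\}$. We can arrange that
\[
6\le|B|\le69,\qquad d\text{ is odd},\qquad p\nmid d,\qquad d>6p+|B|.
\]

Since $F$ is free, its action on $\Z^3$ lifts to $\SAut(F_3)$. So $L=L_{\rm lin}$
lifts isomorphically to $\SAut(F_{6p})$, with $x$ permuting the basis. Put
$R=\SAut(F_d)$, with letters $1,\ldots,d$. Let $x'$ be the cyclic permutation of
the letters, which has order $d$, and let $y'=\rho_{12}\lambda_{46}$.

These two elements generate $R$. Indeed, $x'y'x'^{-1}=\rho_{23}\lambda_{57}$, so
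\eqref{eq:steinberg} puts $\rho_{13}$ in $\langle x',y'\rangle$. This subgroup
then contains every $\rho_{i,i+2}$, and hence every $\rho_{ij}$, because $d$ is
odd. It therefore contains $\lambda_{46}$, and in the same way every
$\lambda_{ij}$.

Let the copies of $L$ and $R$ in the cell $(i,j)$ act on $C_{ij}$ and $D_{ij}$.
Let $\alpha$ and $\beta$ shift these sets, and let both act on $B$ as the cycle
$(e_0\,e_1\,e_2\,e_3)$. If necessary, compose each with the inversion of $e_5$.
We do this so that $\det\beta=1$, and so that $\det\alpha$ is $1$ for
$\Gamma=\SAut(F_n)$ and $-1$ for $\Gamma=\Aut(F_n)$. This gives a grid in
$\Gamma$.

Write $C=C_{00}$, $D=D_{00}$ and $J=\SAut(F(B\cup C\cup D))$. Choose distinct
partners $c'\in D$ for the letters $c\in B\cup C$. Define $q_0\in J$ by
\[
(c,c')\mapsto(c',c^{-1})\quad(c\in B),\qquad
(c,c')\mapsto(cc',c'cc')\quad(c\in C),
\]
fixing all other letters.

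\begin{lemma}[Generation]\label{lem:free-generation}
We have $\langle J,\alpha,\beta\rangle=\Gamma$ and
$\langle R,q_0Rq_0^{-1}\rangle=J$.
\end{lemma}
\begin{proof}
The conjugates of $J$ by the elements $\alpha^i\beta^j$ contain all Nielsen maps
involving $e_0$. They therefore generate $\SAut(F_n)$, and the choice of
$\det\alpha$ gives the first equality.

Put $G=\langle R,q_0Rq_0^{-1}\rangle$, and choose a letter $k\in D$ that is not a
partner. It suffices to show that $G$ contains
$\rho_{kc},\lambda_{kc},\rho_{ck},\lambda_{ck}$ for every $c\in B\cup C$. For
$c\in B$, these maps lie in $q_0Rq_0^{-1}$. For $c\in C$, substitution gives
\[
q_0\rho_{kc'}q_0^{-1}=\rho_{kc'}\rho_{kc}\rho_{kc'},\qquad
q_0\lambda_{kc'}q_0^{-1}=\lambda_{kc'}\lambda_{kc}\lambda_{kc'},\qquad
q_0\lambda_{c'k}q_0^{-1}=\lambda_{c'k}\rho_{ck}^{-1}.
\]
So $G$ contains the first three maps. The product
$\rho_{kc}\rho_{ck}^{-1}\lambda_{kc}$ sends $(k,c)$ to $(c,k^{-1})$, and it
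conjugates $\lambda_{kc}$ to $\lambda_{ck}^{-1}$. This gives the fourth.
\end{proof}

\begin{proposition}\label{prop:free}
For large $n$, the conclusions of Theorem~\ref{thm:main} hold for $\Aut(F_n)$ and
$\SAut(F_n)$, and for their images in $\Out(F_n)$ and $\GL_n(\Z)$.
\end{proposition}
\begin{proof}
In $H_1(F_n;\R)$, let $U_0$ be spanned by $C$, let $U_1$ be spanned by the other
$C_{ij}$, and let $E$ be spanned by the remaining letters. Put $K^0_\pm=K$, and
let $K^1_\pm$ be the product of $15$ copies of $K$. Choose lattice points $v_C$
in the interior of $K\subset U_0$ and $\xi_C$ in the interior of $K^*$. Extend
$\xi_C$ by zero, and put
\[
\kappa=\xi_C(v_C)>0,\qquad v=v_C+e_0,\qquad
\xi=\xi_C-\kappa e_0^*+e_1^*+e_2^*+e_3^*.
\]
Then $\xi(v)=\xi(e_4)=e_4^*(v)=0$. So the integral matrix
$S=v\otimes e_4^*+e_4\otimes\xi$ satisfies $S^2=v\otimes\xi$ and $S^3=0$. Choose
$T\in\SAut(F(B\cup C))$ acting on homology as $I+S$, and define
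\[
q_t=T^tq_0T^t.
\]
Since $T\in J$ centralizes $R$, Lemma~\ref{lem:free-generation} shows that every
$q_t$ satisfies (C3).

On homology, $t^{-2}T^{\pm t}\to\frac12v\otimes\xi$. For $c\in B$ we have
$q_0^{\pm1}c=\pm c'$. For $c\in C$ we have $q_0c=c+c'$ and $q_0^{-1}c=2c-c'$. As
$\xi$ vanishes on $D$, it follows that $\xi(q_0v)=\kappa$ and
$\xi(q_0^{-1}v)=2\kappa$. Hence
\[
t^{-4}q_t\to\tfrac{\kappa}{4}\,v\otimes\xi,\qquad
t^{-4}q_t^{-1}\to\tfrac{\kappa}{2}\,v\otimes\xi.
\]
This is condition (i) of Lemma~\ref{lem:separation}, with $v_\pm=v$ and
$\xi_\pm=\xi$. Condition (ii) holds by the choice of $v_C$ and $\xi_C$. The group
$L$ acts trivially on $E$, and $a$, $b$ and $L$ preserve $K_+=K_-$. Moreover,
$\xi(a^ie_0)=\xi(b^ie_0)=1$ for $0<|i|<4$. So (iii) holds with $\varepsilon=1$.

The group $L$ acts faithfully on homology. The grid and condition (C3) therefore
pass to the outer and linear images of $\Gamma$, and the homology representation
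factors through both. In each of the six groups, Lemma~\ref{lem:separation} gives
(C4) for large $t$, and Proposition~\ref{prop:encoding} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Propositions~\ref{prop:surface}, \ref{prop:symplectic}
and~\ref{prop:free}. The lower bounds required of $g$ and $n$ depend only on the
fixed prime $p$.
\end{proof}

\begin{corollary}[Isomorphism problems]\label{cor:iso}
Let $\Pi$ be $\Z^n$, $F_n$ or $\pi_1(\Sigma_g)$, with $n,g\ge n_0$ fixed. The
isomorphism problem is unsolvable for the groups $\Pi\rtimes F_2$ whose monodromy
maps onto $\GL_n(\Z)$, $\Out(F_n)$ or $\Mod(\Sigma_g)$, respectively. The
homeomorphism problem is unsolvable for total spaces of $\Sigma_g$-bundles over
the one-holed torus, even when the monodromy is surjective and the boundary
monodromy is fixed.
\end{corollary}
\begin{proof}
Let $G_i=\Pi\rtimes F_2$ have monodromy $P_i$. A presentation of $G_i$ is
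computable from $i$. If $P_i$ is Nielsen equivalent to $P_0$, then
$G_i\cong G_0$.

For the converse, note that the monodromy contains an element acting as $-I$ on
$H_1(\Pi)$. So $\Pi$ has trivial image in $H_1(G_i;\mathbb Q)$. Under any
epimorphism $G_i\to F_2$, the image of $\Pi$ is therefore a finitely generated
normal subgroup of infinite index, and hence is trivial. Thus every isomorphism
$G_i\to G_0$ preserves $\Pi$. The two monodromies then differ by an automorphism
of $F_2$ and a conjugation in $\Out(\Pi)$. This conjugation normalizes the
monodromy group, so $P_i$ lies in the T-system of $P_0$.
Theorem~\ref{thm:main}(1) now gives the first assertion.

Every outer automorphism of $F_2$ is induced by a homeomorphism of the one-holed
torus. So Nielsen equivalent monodromies give homeomorphic total spaces, and the
fundamental groups distinguish the remaining $P_i$ from $P_0$. The boundary
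monodromy is the commutator of $P_i$, which is constant by
Theorem~\ref{thm:main}(2).
\end{proof}

\section*{AI Declaration}
The arguments and the text of this paper were produced by a generative-AI system.

\end{document}
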